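# Surface spline interpolation attains the optimal order $m+1/p$ for every $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hangelbroek constructed a surface spline approximation scheme of $L_p$ order $m+1/p$ on $C^\infty$ domains. We prove that ordinary interpolation has this order for all $1\le p\le\infty$, which was known only for $p\le2$. We also remove the loss of smoothness in his theorem at $p=1,\infty$, and require only a $C^{1,\mathrm{Dini}}$ boundary. For quasi-uniform centres we show that the Lebesgue constants are bounded. The Besov index in our theorem is best possible, and the theorem fails for some convex $C^1$ domains.

## 1. Known and new results

Fix integers $d\ge2$ and $m>d/2$. Let $\phi(x)=|x|^{2m-d}$ for odd $d$ and $\phi(x)=|x|^{2m-d}\log|x|$ for even $d$. Let $\Pi_{m-1}$ denote the polynomials of degree less than $m$. For a finite $\Pi_{m-1}$-unisolvent set $\Xi\subset\mathbb R^d$, put
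$$S(\Xi)=\Big\{\sum_{\xi\in\Xi}c_\xi\,\phi(\cdot-\xi):\ \sum_\xi c_\xi Q(\xi)=0\ \text{ for all }Q\in\Pi_{m-1}\Big\}+\Pi_{m-1}.$$
The interpolant $I_\Xi f$ is the unique element of $S(\Xi)$ that equals $f$ on $\Xi$.

Let $\Omega$ be a bounded domain. A finite set $\Xi\subset\overline\Omega$ is *$h$-dense* if every point of $\Omega$ is within distance $h$ of $\Xi$. We write
$$\rho(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_\tau=\{x\in\Omega:\rho(x)\ge\tau\},\qquad \sigma=(d/p-d/2)_+ .$$
Besov spaces on $\Omega$ are defined by restriction from $\mathbb R^d$.

### Previous results

The best results known to me are the following.

* **Limit on the order.** Johnson [J1] showed that on a ball the $L_p$ approximation order of $S(\Xi)$ is at most $m+1/p$, even for smooth targets.

* **Approximation.** For $C^\infty$ domains, Hangelbroek [H] proved $\operatorname{dist}_{L_p}(f,S(\Xi))=O(h^{m+1/p})$. He assumes $f\in B^{m+1/p}_{p,1}$ if $1<p<\infty$, $f\in B^{m+1+\varepsilon}_{1,1}$ if $p=1$, and $f\in C^{m+\varepsilon}$ if $p=\infty$. With extra centres near the boundary he obtains order $2m$. His approximant is built from layer potentials and is not the interpolant.

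* **Interpolation.** Duchon [D2] proved the order $\gamma_p=\min\{m,\,m-d/2+d/p\}$. On smooth domains, Johnson raised it to $\gamma_p+1/2$ ([J2]; see also [LM]), and to $m+1/p$ when $p\le2$ [J3]. For $p>2$ this leaves a gap of $(d-1)(1/2-1/p)$, noted in [H, §1.1]. For thin plate splines ($d=m=2$), the known uniform rate is $h^{3/2}$ and the limit is $h^2$.

* **Stability.** Exponential decay of Lagrange functions away from the boundary goes back to Matveev [M]. Bounded Lebesgue constants are known on closed manifolds [HNW], and on domains when centres are added outside the domain [HNRW].

### New results

A domain is $C^{1,\mathrm{Dini}}$ if it is locally the region below the graph of a $C^1$ function whose gradient has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. Every $C^{1,\alpha}$ domain qualifies.

In Theorems 1–3, $\Omega$ is a bounded $C^{1,\mathrm{Dini}}$ domain, $1\le p\le\infty$, and $\Xi$ is $h$-dense with $h\le h_0$. The positive constants $h_0,c,C$ depend only on $\Omega,m,p,s$.

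**Theorem 1.** *Let $m+1/p\le s\le2m$ and $f\in B^s_{p,1}(\Omega)$.*

*(a) If $s\ge m+\sigma$, then for every $\tau\ge0$,*
$$\|f-I_\Xi f\|_{L_p(\Omega_\tau)}\le C\big(h^{m+1/p}e^{-c\tau/h}+h^s\big)\|f\|_{B^s_{p,1}(\Omega)}.\tag{1}$$

*(b) Without this restriction, (1) holds with $I_\Xi f$ replaced by $I_\Xi f^h$, where $f^h$ is a smoothing of $f$ at scale $h$.*

Taking $s=m+1/p$ and $\tau=0$ gives
$$\operatorname{dist}_{L_p(\Omega)}(f,S(\Xi))\le Ch^{m+1/p}\|f\|_{B^{m+1/p}_{p,1}(\Omega)}\qquad(1\le p\le\infty).\tag{2}$$
This is Hangelbroek's theorem without the $\varepsilon$ at the endpoints, and on much rougher domains. The interpolant itself achieves (2) whenever $p\ge2-2/d$. That range contains all $p\ge2$, and all $p$ when $d=2$. No separation of the centres is assumed.

**Theorem 2.** *Suppose also that distinct centres are at least $q$ apart, where $0<q\le h$. Let $L_\xi\in S(\Xi)$ be the Lagrange functions. Then, for $x\in\overline\Omega$ and $y\in\mathbb R^\Xi$,*
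$$|L_\xi(x)|\le C\Big(\frac hq\Big)^{m-d/2}\Big[\Big(1+\frac{|x-\xi|}h\Big)^{-d}e^{-c(\rho(x)+\rho(\xi))/h}+e^{-c|x-\xi|/h}\Big],$$
$$\Big\|\sum_\xi y_\xi L_\xi\Big\|_{L_p(\Omega)}\le C(h/q)^{m+\sigma}q^{d/p}\|y\|_{\ell_p}.$$
*In particular, the Lebesgue constant is at most $C(h/q)^m$. Moreover, the restriction $s\ge m+\sigma$ in Theorem 1(a) can be replaced by $s\ge d/p$, with $C$ then depending on $h/q$.*

**Theorem 3.** *There is $L=L(\Omega,m,p)$ with the following property. Let $0<\delta\le h$, and suppose that every $x\in\Omega$ with $\rho(x)\le L\delta\log(1/\delta)$ is within $\delta$ of $\Xi$. Then*
$$\|f-I_\Xi f\|_{L_p(\Omega)}\le C\big(h^{2m}+\delta^{m+1/p}\big)\|f\|_{W^{2m}_p(\Omega)}.$$

Thus interpolation also reaches order $2m$ with the boundary spacing used in [H]. Our refined layer is thicker than his by a logarithmic factor.

**Theorem 4 (sharpness).**

*(a) On the unit ball, for each $p$ there is $f\in\bigcap_{r>1}B^{m+1/p}_{p,r}$ for which $\operatorname{dist}_{L_p}(f,S(\Xi))$ is not $O(h^{m+1/p})$ over $h$-dense sets.*

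*(b) For $d=m=2$ there are a bounded convex $C^1$ domain and $f\in C^\infty(\mathbb R^2)$ for which $\operatorname{dist}_{L_\infty}(f,S(\Xi))$ is not $O(h^2)$ over $h$-dense sets.*

**Method.** Above the scale $h$, a function that vanishes on $\Xi$ and is polyharmonic elsewhere behaves like a solution of the exterior Dirichlet problem. We prove a boundary regularity estimate for such functions, uniformly in $\Xi$ (Proposition 8). The scheme of that proof is borrowed from large-scale Lipschitz estimates in homogenization [AL, AS, KP]. Duality then bounds the interpolation error of a single bump function. We sum these bounds using an atomic decomposition in the style of [FJ].

## 2. Preliminaries

Let $\nabla^ju$ be the tensor of all $j$th derivatives of $u$. Put
$$a(u,v)=\int\nabla^mu\cdot\nabla^mv,\qquad BL=\{u\in H^m_{\rm loc}(\mathbb R^d):\nabla^mu\in L_2\},\qquad V=\{u\in BL:u|_\Xi=0\}.$$
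By Duchon's theory [D1], $(V,a)$ is a Hilbert space and
$$S(\Xi)=\{u\in BL:\ a(u,v)=0\text{ for all }v\in V\}.\tag{3}$$
In particular, interpolation commutes with dilations. In §§2–5 we may therefore assume $\operatorname{diam}\Omega\le1/2$.

Let $P$ be the orthogonal projection of the tensor fields in $L_2(\mathbb R^d)$ onto the closed subspace $\nabla^mV$. By (3),
$$\nabla^m(f-I_\Xi f)=P\nabla^mf\qquad(f\in BL).\tag{4}$$

We use three elementary properties of a bounded $C^{1,\mathrm{Dini}}$ domain.

* **(G1)** There is a nondecreasing $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$ such that the following holds. If $z\in\partial\Omega$ has outer normal $n$ and $r\le1$, then within $B(z,r)$,
$$\{(x-z)\cdot n<-r\omega(r)\}\subset\Omega,\qquad\overline\Omega\subset\{(x-z)\cdot n\le r\omega(r)\}.$$
* **(G2)** If $x\in\overline\Omega$ and $r\le1$, then $\Omega\cap B(x,r)$ contains a ball of radius $cr$.
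* **(G3)** $|B(x,R)\cap\{\rho\le r\}|\le CrR^{d-1}$ for all $x\in\mathbb R^d$ and $r,R>0$.

Write $B_r=B(0,r)$ and $B_r^+=B_r\cap\{x_d>0\}$. We need two classical facts about the Dirichlet problem [ADN].

* **(E1)** If $D$ is a bounded $C^\infty$ domain and $w\in L_2(D)$, the solution $\varphi\in H^m_0(D)$ of $(-\Delta)^m\varphi=w$ satisfies $\|\varphi\|_{H^{2m}(D)}\le C_D\|w\|_{L_2(D)}$.
* **(E2)** If $v\in H^m(B_1)$ vanishes for $x_d<0$ and $\Delta^mv=0$ in $B_1^+$, then $\|v\|_{C^{m+1}(\overline{B^+_{1/2}})}\le C\|v\|_{L_2(B_1)}$.

The next lemma is a standard estimate for functions with many zeros (cf. [D2]).

**Lemma 5.** *There is $\kappa\ge2$ such that if $\Xi$ is $(h/\kappa)$-dense, $x\in\overline\Omega$, $h\le r\le1$ and $u\in V$, then on $B=B(x,r)$,*
$$r^{d/2-m}\|u\|_{L_\infty(B)}+\sum_{j\le m}r^{j-m}\|\nabla^ju\|_{L_2(B)}\le C\|\nabla^mu\|_{L_2(B)}.$$

*Proof.* Rescale to $r=1$. The Poincaré and Sobolev inequalities give $Q\in\Pi_{m-1}$ with
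$$\|u-Q\|_{H^m(B)}+\|u-Q\|_{L_\infty(B)}\le C\|\nabla^mu\|_{L_2(B)}.$$
By (G2), $\Omega\cap B(x,1/2)$ contains a ball $B'$ of radius $c$. Each point of $B'$ is within $1/\kappa$ of $\Xi\cap B$. By equivalence of norms on $\Pi_{m-1}$,
$$\|Q\|_{C^m(B)}\le C\|Q\|_{L_\infty(B')}\le C\max_{\Xi\cap B}|Q|+C\kappa^{-1}\|Q\|_{C^m(B)}.$$
For large $\kappa$ the last term can be absorbed. Since $|Q|=|u-Q|$ on $\Xi$, the lemma follows. ∎

The last display also shows that $\Xi$ is unisolvent. Replacing $h$ by $\kappa h$ changes only the constants in our theorems. **We therefore assume that $\Xi$ is $(h/\kappa)$-dense.**

For a field $F$, write
$$[F]_{x,r}=r^{-d/2}\|F\|_{L_2(B(x,r))}.$$
Lemma 5 gives
$$|u(x)|\le Ch^m[\nabla^mu]_{x,h}\qquad(u\in V,\ x\in\overline\Omega).\tag{5}$$

Call $u\in V$ a *solution in the ball $B$* if $a(u,v)=0$ for every $v\in V$ with compact support in $B$. Note that $\eta u$ is such a test function for every $\eta\in C_c^\infty(B)$.

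**Lemma 6.** *Let $u$ be a solution in $B(x,R)$.*

*(a) $[\nabla^mu]_{x,R/2}\le CR^{-m-d/2}\|u\|_{L_2(B(x,R))}$.*

*(b) If $B(x,R)\subset\Omega$ and $0<r\le R$, then*
$$\|\nabla^mu\|_{L_2(B(x,r))}\le Ce^{-c(R-r)/h}\|\nabla^mu\|_{L_2(B(x,R))}.$$

*Proof.* (a) Rescale to $R=1$. Take $\eta\in C_c^\infty(B(x,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(x,1/2)$. Put $X_j=\|\eta^j\nabla^ju\|_{L_2(B(x,1))}$.

Testing with $\eta^{2m}u$ gives $X_m\le C\sum_{j<m}X_j$. One integration by parts gives $X_j^2\le CX_{j-1}(X_j+X_{j+1})$ for $0<j<m$. By induction on $j$, we get $X_j\le\varepsilon X_{j+1}+C_\varepsilon X_0$ for every $\varepsilon>0$. Hence $X_m\le CX_0$.

(b) This is Matveev's argument [M, HNW]. Let $E(r)=\int_{B(x,r)}|\nabla^mu|^2$, and suppose $r+3h\le R$. Test with $\eta u$, where $\eta=1$ on $B(x,r+h)$, $\eta$ is supported in $B(x,r+2h)$, and $|\nabla^j\eta|\le Ch^{-j}$. This gives
$$E(r)\le C\sum_{j\le m}h^{2(j-m)}\int_{r+h\le|y-x|\le r+2h}|\nabla^ju|^2\,dy .$$
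Cover this annulus by balls of radius $h$ centred in it, with bounded overlap. Lemma 5 bounds the right side by $C(E(r+3h)-E(r))$. Thus $E(r)\le\frac C{C+1}E(r+3h)$, and we iterate. ∎

## 3. The boundary estimate

In this section $A(x,r)=[\nabla^mu]_{x,r}$. For $z\in\partial\Omega$ with outer normal $n$, put
$$Y_z(x)=\big((x-z)\cdot n\big)_+^m,\qquad H(z,r)=\min_{\alpha\in\mathbb R}\ r^{-m-d/2}\|u-\alpha Y_z\|_{L_2(B(z,r))}.$$
Thus $H$ measures the distance from $u$ to the simplest solutions of the half-space Dirichlet problem.

**Lemma 7.** *There is $\theta=\theta(m,d)\in(0,1/2)$ with the following property. Let $z\in\partial\Omega$ and $4r\le1$, and let $u$ be a solution in $B(z,4r)$. Suppose that*
$$\varepsilon:=4\omega(4r)+h/r\le1/8.$$
*Let $T$ be the $4\varepsilon r$-neighbourhood of $\partial\Omega\cap B(z,3r)$. Then*
$$H(z,\theta r)\le\tfrac12H(z,r)+C\varepsilon A(z,3r)+C\varepsilon^{1/2}r^{-d/2}\|\nabla^mu\|_{L_2(T)}.$$

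*Proof.* Normalize so that $z=0$, $n=e_d$ and $r=1$. Then $h\le\varepsilon$. By (G1), within $B_4$ we have $\{x_d\le-\varepsilon\}\subset\Omega$ and $\overline\Omega\subset\{x_d<\varepsilon\}$.

*Step 1: consequences of the zeros.* Every point of $\Sigma=B_2\cap\{|x_d|\le2\varepsilon\}$ is within $3\varepsilon$ of $\partial\Omega\cap B_3$. Take the balls of radius $4\varepsilon$ centred at a maximal $\varepsilon$-separated subset of $\partial\Omega\cap B_3$. They cover $\Sigma$, lie in $T$, and have bounded overlap. By Lemma 5,
$$\sum_{j\le m}\varepsilon^{j-m}\|\nabla^ju\|_{L_2(\Sigma)}\le C\|\nabla^mu\|_{L_2(T)}.\tag{6}$$
The same argument with centres in $\overline\Omega\cap B_2$ gives
$$\|u\|_{L_2(B_1\cap\{x_d\le2\varepsilon\})}\le C\varepsilon^m\|\nabla^mu\|_{L_2(B_3)}.\tag{7}$$

*Step 2: comparison with a half-space solution.* Fix a $C^\infty$ domain $D$ with $B_1^+\subset D\subset B_2^+$, and extend elements of $H_0^m(D)$ by zero. Let $\chi=\chi(x_d)$ be smooth, with $\chi=0$ for $x_d\le\varepsilon$, $\chi=1$ for $x_d\ge2\varepsilon$, and $|\chi^{(j)}|\le C\varepsilon^{-j}$. Define $w\in H_0^m(D)$ by
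$$a(w,\varphi)=a(\chi u,\varphi)\qquad\text{for all }\varphi\in H^m_0(D).$$

To estimate $w$, take $\varphi\in H^m_0(D)$ with $(-\Delta)^m\varphi=w$ in $D$. The function $\chi\varphi$ vanishes on $\overline\Omega$ and has compact support in $B_4$. So $a(u,\chi\varphi)=0$, and
$$\|w\|_2^2=a(\chi u,\varphi)-a(u,\chi\varphi).$$
The two integrands agree outside $\Sigma$. By Leibniz' rule and (6),
$$\|w\|_2^2\le C\|\nabla^mu\|_{L_2(T)}\sum_{j\le m}\varepsilon^{j-m}\|\nabla^j\varphi\|_{L_2(\Sigma)}.$$

Since $\varphi=0$ for $x_d<0$, Poincaré's inequality in the variable $x_d$ bounds the sum by $C\|\nabla^m\varphi\|_{L_2(D\cap\{x_d<2\varepsilon\})}$. Extend $\nabla^m\varphi|_D$ to $H^1(\mathbb R^d)$ and apply the trace theorem on each hyperplane $x_d=\text{const}$. This bounds the last norm by $C\varepsilon^{1/2}\|\varphi\|_{H^{m+1}(D)}$, which is at most $C\varepsilon^{1/2}\|w\|_2$ by (E1). Hence
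$$\|w\|_2\le C\varepsilon^{1/2}\|\nabla^mu\|_{L_2(T)}.$$

The function $v=\chi u-w$ satisfies the hypotheses of (E2). By (7),
$$\|u-v\|_{L_2(B_1)}\le C\varepsilon A(0,3)+C\varepsilon^{1/2}\|\nabla^mu\|_{L_2(T)}.\tag{8}$$

*Step 3: decay for $v$.* For every $\alpha$, the function $v-\alpha Y_0$ also satisfies the hypotheses of (E2). Its derivatives of order less than $m$ vanish on $x_d=0$. Its one-sided Taylor polynomial of degree $m$ at $0$ is therefore a multiple of $x_d^m$. By (E2) and Taylor's theorem,
$$\min_{\alpha'}\theta^{-m-d/2}\|v-\alpha'Y_0\|_{L_2(B_\theta)}\le C\theta\min_\alpha\|v-\alpha Y_0\|_{L_2(B_1)}.$$
Fix $\theta$ with $C\theta\le1/2$, and use (8) to pass from $v$ to $u$. ∎

**Proposition 8.** *Let $x\in\overline\Omega$ and $h\le r\le R\le1$. If $u$ is a solution in $B(x,R)$, then*
$$A(x,r)\le Ce^{-c\min\{\rho(x),R\}/r}A(x,R).$$

*Proof.* **Boundary points.** Let $x\in\partial\Omega$. We will choose a large $\Lambda\ge8$, and then a small $r_*\le1$ with $4\Lambda\omega(r_*)\le1/2$. Until they are chosen, all constants are independent of both.

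Assume first that $\Lambda h\le R\le r_*$. Put $N=\|\nabla^mu\|_{L_2(B(x,R))}$ and $R_z=R-|z-x|$, and let
$$M=\sup\big\{R_z^{d/2}A(z,t):\ z\in\partial\Omega,\ \Lambda h\le t\le R_z\big\}.$$
This is finite, being at most $(R/\Lambda h)^{d/2}N$. We claim that $M\le CN$.

Fix a pair $(z,t)$ in the supremum, and put $\mu=R_z^{-d/2}M$. If $t>R_z/16$, then $R_z^{d/2}A(z,t)\le CN$ trivially. Otherwise let $r_k=\theta^kR_z/8$, and let $J$ be the largest index with $r_J\ge2t$.

For $k\le J$, let $\varepsilon_k$ and $T_k$ be as in Lemma 7 with $r=r_k$. Since $r_k\ge2\Lambda h$, we have $\Lambda\varepsilon_k\le1$, so that lemma applies. Since the $r_k$ decrease geometrically,
$$\sum_{k\le J}\varepsilon_k\le C\int_0^{r_*}\frac{\omega(y)}y\,dy+\frac C\Lambda.\tag{9}$$

Put $t_k=\Lambda\varepsilon_kr_k$, so that $\Lambda h\le t_k\le r_k$ and $4\varepsilon_kr_k\le t_k/2$. By (G3), $T_k$ is covered by at most $C(r_k/t_k)^{d-1}$ balls $B(z',t_k)$ with $z'\in\partial\Omega\cap B(z,3r_k)$. Each such $z'$ has $R_{z'}\ge R_z/2\ge t_k$, so $A(z',t_k)\le2^{d/2}\mu$. Therefore
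$$r_k^{-d}\|\nabla^mu\|^2_{L_2(T_k)}\le C(t_k/r_k)\mu^2=C\Lambda\varepsilon_k\mu^2.$$
Also $A(z,3r_k)\le\mu$. With $H_k=H(z,r_k)$, Lemma 7 now gives
$$H_{k+1}\le\tfrac12H_k+C\Lambda^{1/2}\varepsilon_k\mu.$$
Summing and using (9), we get
$$\sum_{k\le J}H_k\le2H_0+C\vartheta\mu,\qquad\text{where }\ \vartheta=\Lambda^{1/2}\int_0^{r_*}\frac{\omega(y)}y\,dy+\Lambda^{-1/2}.$$

Let $\alpha_k$ attain the minimum in $H_k$. The triangle inequality on $B(z,r_{k+1})$ gives $|\alpha_{k+1}-\alpha_k|\le C(H_k+H_{k+1})$. Lemma 5 gives
$$|\alpha_0|+H_0\le Cr_0^{-m-d/2}\|u\|_{L_2(B(z,r_0))}\le CR_z^{-d/2}N.$$
Since $2t\le r_J<2t/\theta$, Lemma 6(a) yields
$$A(z,t)\le C(|\alpha_J|+H_J)\le CR_z^{-d/2}(N+\vartheta M).$$

Taking the supremum, $M\le C_1N+C_1\vartheta M$. Choose $\Lambda$, and then $r_*$, so that $C_1\vartheta\le1/2$. This proves the claim.

With $z=x$, the claim gives $A(x,r)\le CA(x,R)$ for $\Lambda h\le r\le R\le r_*$. Now $\Lambda$ and $r_*$ are fixed. The trivial bound $A(x,r)\le(r'/r)^{d/2}A(x,r')$ for $r\le r'$ extends the estimate to all $h\le r\le R\le1$.

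**General points.** Put $b=\min\{\rho(x),R\}$ and $r'=\max\{r,b\}$. Then
$$A(x,r)\le Ce^{-cb/r}A(x,r').$$
This is trivial if $b\le r$. If $b>r$, it follows from Lemma 6(b): we have $(b-r)/h\ge b/r-1$, and the factor $(b/r)^{d/2}$ is absorbed by reducing $c$.

It remains to show $A(x,r')\le CA(x,R)$. This is trivial if $r'\ge R/4$. Otherwise $\rho(x)\le r'$, and a nearest boundary point $z$ satisfies
$$B(x,r')\subset B(z,2r')\subset B(z,R/2)\subset B(x,R).$$
The boundary case at $z$ finishes the proof. ∎

## 4. The error at a single scale

For $h\le t\le1$ and $x,y\in\mathbb R^d$, define
$$K_t(x,y)=\Big(1+\frac{|x-y|}t\Big)^{-d}e^{-c_1(\rho(x)/h+\rho(y)/t)}+\Big(\frac ht\Big)^me^{-c_1|x-y|/t},$$
where $c_1>0$ is a sufficiently small constant.

**Lemma 9.** *Let $x,y\in\overline\Omega$.*

*(a) If $F\in L_2$ vanishes outside $B(y,h)$, then $[PF]_{x,h}\le CK_h(x,y)\,h^{-d/2}\|F\|_2$.*

*(b) If $h\le t\le1$, $b\in C_c^\infty(B(y,t))$, and $|\nabla^jb|\le t^{-j}$ for $j\le2m$, then $[P\nabla^mb]_{x,h}\le Ct^{-m}K_t(x,y)$.*

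*Proof.* Suppose that on some ball a field $F\in L_2$ equals $\nabla^mQ$, where $Q$ is a polynomial of degree less than $2m$ (possibly zero). Write $PF=\nabla^mu$ with $u\in V$. For $v\in V$ with compact support in that ball,
$$a(u,v)=\int F\cdot\nabla^mv=\int v\,(-\Delta)^mQ=0.$$
So $u$ is a solution in the ball, and Proposition 8 applies to $PF$.

*Far field: $|x-y|\ge2t$.* We treat (a), where $t=h$, and (b) together. Let $F$ vanish outside $B(y,t)$, and put $R=|x-y|/2$. If $F'$ vanishes on $B(y,R)$, Proposition 8 at $y$ gives
$$\|PF'\|_{L_2(B(y,t))}\le C(t/R)^{d/2}e^{-c\min\{\rho(y),R\}/t}\|F'\|_2.$$
Since $P$ is self-adjoint, $\|PF\|_{L_2(\mathbb R^d\setminus B(y,R))}$ is at most the same factor times $\|F\|_2$. The ball $B(x,R)$ is disjoint from $B(y,R)$, and $F$ vanishes on it. Proposition 8 at $x$ therefore gives
$$[PF]_{x,h}\le C(t/R)^d\,e^{-c\min\{\rho(x),R\}/h}\,e^{-c\min\{\rho(y),R\}/t}\;t^{-d/2}\|F\|_2 .$$

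If $\rho(x)\le R$, then $\rho(y)\le3R$, and the coefficient of $t^{-d/2}\|F\|_2$ is at most $C$ times the first term of $K_t$. If $\rho(x)>R$, it is at most $Ce^{-cR/h}\le Ce^{-ct/(2h)}e^{-cR/(2t)}$, which is at most $C$ times the second term. This proves (a) and (b) in the far field.

*Near field: $|x-y|<2t$.* In (a) we have $K_h(x,y)\ge c$, so $\|P\|\le1$ suffices.

For (b), let $Q$ be the Taylor polynomial of $b$ at $x$ of degree $2m-1$, and put $G=\nabla^m(b-Q)$. Then $|G(x')|\le Ct^{-2m}|x'-x|^m$. Let $t_i=2^{-i}t$ for $0\le i\le k$, where $h\le t_k<2h$. Decompose $\nabla^mb=F_0+\dots+F_k+F_*$, with
$$F_0=\nabla^mb-G\,1_{B(x,t)},\qquad F_i=G\,1_{B(x,t_{i-1})\setminus B(x,t_i)}\ \ (1\le i\le k),\qquad F_*=G\,1_{B(x,t_k)}.$$

On $B(x,t_i)$, the field $F_i$ equals $\nabla^mQ$ if $i=0$, and vanishes if $i\ge1$. Moreover,
$$t_i^{-d/2}\|F_i\|_2\le Ct^{-m}(t_i/t)^m,\qquad h^{-d/2}\|F_*\|_2\le Ct^{-m}(h/t)^m.$$
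Apply Proposition 8 to each $PF_i$, and use $\|P\|\le1$ for $F_*$:
$$t^m[P\nabla^mb]_{x,h}\le C\Big(\frac ht\Big)^m+C\sum_{i=0}^k\Big(\frac{t_i}t\Big)^m\big(e^{-c\rho(x)/h}+e^{-ct_i/h}\big)\le C\Big(\frac ht\Big)^m+Ce^{-c\rho(x)/h}.$$
Since $\rho(y)/t\le\rho(x)/h+2$, this is at most $CK_t(x,y)$. ∎

**Lemma 10.** *The operator $\mathcal K_tg(x)=t^{-d}\int_{\mathbb R^d}K_t(x,y)g(y)\,dy$ satisfies*
$$\|\mathcal K_tg\|_{L_p(\Omega_\tau)}\le C\big[(h/t)^{1/p}e^{-c\tau/h}+(h/t)^m\big]\|g\|_p .$$
*If the balls $B(y_i,t)$ have bounded overlap, the same bound holds for $\sum_i\lambda_iK_t(\cdot,y_i)$, with $t^{d/p}\|\lambda\|_{\ell_p}$ in place of $\|g\|_p$.*

*Proof.* Young's inequality handles the second term of $K_t$.

By (G3), $\int_{B(z,R)}e^{-c\rho/r}\le CrR^{d-1}$ for all $z,r,R$. Summing over $R=2^jt$, $j\ge0$, gives
$$t^{-d}\int_{\mathbb R^d}\Big(1+\frac{|z-z'|}t\Big)^{-d}e^{-c\rho(z')/r}\,dz'\le C\,\frac rt .$$
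For $x\in\Omega_\tau$, extract the factor $e^{-c_1\tau/(2h)}$ from the first term of $t^{-d}K_t$, leaving half of the decay in $\rho(x)$. The remaining kernel has $y$-integral at most $C$ (take $r=t$) and $x$-integral at most $Ch/t$ (take $r=h$). Schur's test gives the first claim.

The kernel changes by at most a constant factor when $y$ moves by at most $t$. So the second claim follows by taking $g=\sum_i|\lambda_i|1_{B(y_i,t)}$. ∎

For $g\in C^\infty(\mathbb R^d)$, put $N_t(g)=\sum_{j\le2m+d+1}t^j\|\nabla^jg\|_{L_p(\mathbb R^d)}$.

**Proposition 11.** *If $h\le t\le1$, then*
$$\|g-I_\Xi g\|_{L_p(\Omega_\tau)}\le C\big[(h/t)^{m+1/p}e^{-c\tau/h}+(h/t)^{2m}\big]N_t(g).\tag{10}$$
*If $0<t\le h$, then*
$$\|g-I_\Xi g\|_{L_p(\Omega)}\le C(h/t)^{m+\sigma}N_t(g).\tag{11}$$

*Proof.* Take a smooth lattice partition of unity $(\psi_i)$ at scale $t$, with supports of diameter less than $t/2$. Keep only those $i$ for which the support meets $\overline\Omega$, and choose $y_i$ in the intersection. The discarded terms affect neither $g|_\Omega$ nor $I_\Xi g$.

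Write $\psi_ig=\lambda_ib_i$, where $\lambda_i=\max_{j\le2m}t^j\|\nabla^j(\psi_ig)\|_\infty$. The balls $B(y_i,t)$ have bounded overlap. Sobolev's inequality on them gives $t^{d/p}\|\lambda\|_{\ell_p}\le CN_t(g)$.

If $t\ge h$, then (4), (5) and Lemma 9(b) give
$$|g-I_\Xi g|(x)\le C(h/t)^m\sum_i\lambda_iK_t(x,y_i)\qquad(x\in\Omega).$$
Lemma 10 yields (10).

If $t\le h$, let $Z$ be a maximal $(h/2)$-separated subset of $\overline\Omega$. Assign each $i$ to some $z\in Z$ with $|y_i-z|<h/2$. Let $g_z$ be the sum of the terms $\lambda_ib_i$ assigned to $z$, and let $\lambda^z$ be their coefficient vector. Then $g_z$ is supported in $B(z,h)$ and has at most $C(h/t)^d$ terms. Hence
$$\|\nabla^mg_z\|_2\le Ct^{d/2-m}\|\lambda^z\|_{\ell_2}\le Ct^{d/2-m}(h/t)^{(d/2-d/p)_+}\|\lambda^z\|_{\ell_p}.$$
By (4), (5) and Lemma 9(a),
$$|g-I_\Xi g|(x)\le Ch^{m-d/2}\sum_{z\in Z}K_h(x,z)\|\nabla^mg_z\|_2 .$$
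Lemma 10 at scale $h$ bounds the $L_p(\Omega)$ norm of the right side by
$$C(h/t)^{m+d/p-d/2+(d/2-d/p)_+}\,t^{d/p}\|\lambda\|_{\ell_p}.$$
The exponent equals $m+\sigma$, which proves (11). ∎

## 5. Proofs of Theorems 1–3

### Proof of Theorem 1

Extend $f$ to $\mathbb R^d$ with at most twice its norm. Take its Littlewood–Paley decomposition $f=\sum_{k\ge0}f_k$, so that
$$\sum_k2^{ks}\|f_k\|_p\le C\|f\|_{B^s_{p,1}(\Omega)}.$$
Bernstein's inequalities give $N_{2^{-k}}(f_k)\le C\|f_k\|_p$ and $\|f_k\|_\infty\le C2^{kd/p}\|f_k\|_p$.

Define $f^h=\sum_{2^kh\le1}f_k$. By (10), and since $m+1/p\le s\le2m$,
$$\begin{aligned}\|f^h-I_\Xi f^h\|_{L_p(\Omega_\tau)}&\le C\sum_{2^kh\le1}\big[(2^kh)^{m+1/p}e^{-c\tau/h}+(2^kh)^{2m}\big]\|f_k\|_p\\&\le C\big(h^{m+1/p}e^{-c\tau/h}+h^s\big)\|f\|_{B^s_{p,1}(\Omega)}.\end{aligned}$$
Also $\|f-f^h\|_p\le Ch^s\|f\|_{B^s_{p,1}(\Omega)}$. This proves (b).

If $s\ge m+\sigma$, then $s>d/p$. The series for $f$ then converges uniformly, so $I_\Xi$ may be applied term by term. By (11),
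$$\sum_{2^kh>1}\|f_k-I_\Xi f_k\|_{L_p(\Omega)}\le C\sum_{2^kh>1}(2^kh)^{m+\sigma}\|f_k\|_p\le Ch^s\|f\|_{B^s_{p,1}(\Omega)}.\tag{12}$$
This proves (a). ∎

### Proof of Theorem 2

Fix $\psi\in C_c^\infty(B_{1/2})$ with $\psi(0)=1$, and put $\psi_\xi=\psi((\cdot-\xi)/q)$. These functions have disjoint supports, $L_\xi=I_\Xi\psi_\xi$, and $\|\nabla^m\psi_\xi\|_2=Cq^{d/2-m}$. The pointwise bound follows from (4), (5), Lemma 9(a), and $|\psi_\xi|\le CK_h(\cdot,\xi)$.

For $g=\sum_\xi y_\xi\psi_\xi$ we have $N_q(g)\le Cq^{d/p}\|y\|_{\ell_p}$. So (11) with $t=q$ gives the $L_p$ bound.

Finally, allow constants to depend on $h/q$, and let $2^kh>1$. The $L_p$ bound and Sobolev's inequality on the balls $B(\xi,2^{-k})$ give
$$\|I_\Xi f_k\|_{L_p(\Omega)}\le Ch^{d/p}\big\|f_k|_\Xi\big\|_{\ell_p}\le C(2^kh)^{d/p}\|f_k\|_p.$$
If $s\ge d/p$, the series for $f$ still converges uniformly, and (12) holds with $d/p$ in place of $m+\sigma$. ∎

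### Proof of Theorem 3

*Step 1: the reproducing kernel.* For $y\in\overline\Omega$, define $G_y\in V$ by $a(G_y,v)=v(y)$ for all $v\in V$. By (5) and the Riesz theorem, $v(y)=\int F\cdot\nabla^mv$ on $V$ for some $F$ that vanishes outside $B(y,h)$ and has $\|F\|_2\le Ch^{m-d/2}$. Then $\nabla^mG_y=PF$. By (5) and Lemma 9(a),
$$|G_x(y)|=|G_y(x)|\le Ch^{2m-d}K_h(x,y)\qquad(x,y\in\overline\Omega).\tag{13}$$

*Step 2: an interior estimate.* Using Stein's extension theorem and a cutoff, extend $f$ to $W_p^{2m}(\mathbb R^d)$ with support in a unit ball centred in $\Omega$. Then $f\in H^m$, because $m>d/2$. Put $g=(-\Delta)^mf$.

We have $f-I_\Xi f=e_1+e_2$, where $e_1,e_2\in V$ are defined by
$$a(e_1,v)=\int_\Omega gv,\qquad a(e_2,v)=\int_{\mathbb R^d\setminus\Omega}gv\qquad(v\in V).$$
By Lemma 5 with $r=1$, both functionals have norm at most $C\|g\|_1$.

Since $e_1(x)=\int_\Omega gG_x$, (13) and Lemma 10 give $\|e_1\|_{L_p(\Omega)}\le Ch^{2m}\|g\|_p$. The function $e_2$ is a solution in every ball contained in $\Omega$. So (5) and Lemma 6(b) give $|e_2(x)|\le Ce^{-c\rho(x)/h}\|g\|_1$ on $\Omega$. Therefore
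$$\|f-I_\Xi f\|_{L_p(\Omega_\tau)}\le C\big(h^{2m}+e^{-c\tau/h}\big)\|f\|_{W_p^{2m}(\Omega)}.\tag{14}$$
Like Theorem 1, this holds for every $h$-dense set, after adjusting the constants.

*Step 3: comparison with a finer set.* Enlarge $\Xi$ to a $\delta$-dense set $\Xi'$ by repeatedly adding a point of $\Omega$ whose distance from all current centres exceeds $\delta$. By hypothesis, each new point $\xi$ satisfies $B(\xi,\delta)\subset\Omega_\tau$, where $\tau=L\delta\log(1/\delta)-\delta$.

Let $e'=f-I_{\Xi'}f$. Apply Theorem 1(a) to $\Xi'$ with $s=m+\max\{1/p,\sigma\}$; here $s<2m$, so $W^{2m}_p\subset B^s_{p,1}$. Apply (14) to $\Xi'$ as well. For large $L$ we obtain
$$\|e'\|_{L_p(\Omega)}\le C\delta^{m+1/p}\|f\|_{W^{2m}_p(\Omega)},\qquad\|e'\|_{L_p(\Omega_\tau)}\le C\delta^{2m}\|f\|_{W^{2m}_p(\Omega)}.\tag{15}$$

It remains to estimate $w=I_{\Xi'}f-I_\Xi f\in V$. For $\xi\in\Xi'\setminus\Xi$, put $\psi_\xi=\psi((\cdot-\xi)/\delta)$ and
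$$c_\xi=a(I_{\Xi'}f,\psi_\xi)=\int g\psi_\xi-\int e'\,(-\Delta)^m\psi_\xi .$$
For $v\in V$, the function $v-\sum_{\xi\in\Xi'\setminus\Xi}v(\xi)\psi_\xi$ vanishes on $\Xi'$. By (3), it follows that $a(w,v)=\sum_\xi c_\xi v(\xi)$. Taking $v=G_x$ and using (13), we get
$$|w|\le Ch^{2m}\,\mathcal K_h\Big(1_{\Omega_\tau}\big(|g|+\delta^{-2m}|e'|\big)\Big)\quad\text{on }\Omega.$$
Lemma 10 and (15) give $\|w\|_{L_p(\Omega)}\le Ch^{2m}\|f\|_{W_p^{2m}(\Omega)}$. Since $f-I_\Xi f=e'+w$, the theorem follows. ∎

## 6. Proof of Theorem 4

Both parts use Johnson's device [J1] of leaving a strip along the boundary free of centres.

### Part (a)

Let $\Xi\subset\{|x|\le1-h/2\}$ be $h$-dense in the unit ball. Put $\Sigma_h=\{1-h/2<|x|<1\}$ and $\Gamma(x)=(1-|x|)^m$. We first show that, for small $h$,
$$\|\alpha\Gamma-u\|_{L_p(\Sigma_h)}\ge c|\alpha|h^{m+1/p}\qquad(\alpha\in\mathbb R,\ u\in S(\Xi)).\tag{16}$$

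Let $\mathcal U$ be the space of radial solutions of $\Delta^mu=0$ in $\mathbb R^d\setminus\{0\}$ such that $\nabla^mu\in L_2(|x|>1)$ and
$$\int_{|x|>1}\nabla^mu\cdot\nabla^mv=0\quad\text{for all $v\in BL$ vanishing on the unit ball.}$$
Its elements solve an ordinary differential equation in $r=|x|$, so $\mathcal U$ is finite-dimensional. It does not depend on $h$.

By (3), the rotational average of any $u\in S(\Xi)$ agrees with an element of $\mathcal U$ for $|x|>1-h/2$. Averaging does not increase the left side of (16). So it suffices to prove (16) for $u\in\mathcal U$.

Regard $w=\alpha\Gamma-u$ as a function of $r$, and put $J(\alpha,u)=\sum_{j\le m}|w^{(j)}(1)|$. Suppose $J=0$. Then the derivatives of $u$ of order less than $m$ vanish on the unit sphere, so $v=u1_{|x|>1}$ belongs to $BL$. Testing with this $v$ gives $\nabla^mv=0$. Hence $u=0$, and then $\alpha=0$.

Thus $J$ is a norm on $\mathbb R\times\mathcal U$, and it controls both $|\alpha|$ and $\|w\|_{C^{m+1}[1/2,1]}$. Taylor's formula and scaling give
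$$\|w\|_{L_p(\Sigma_h)}\ge\big(ch^{m+1/p}-Ch^{m+1+1/p}\big)J(\alpha,u).$$
This proves (16).

Now take $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$, and set
$$g_k(x)=\Gamma(x)\,\zeta\big(2^k(1-|x|)\big),\qquad f=\sum_{k\ge2}k^{-1}g_k.$$
We have $\|g_k\|_{W_p^j}\le C2^{k(j-m-1/p)}$ for $j=0$ and $j=m+2$. So the $l$th Littlewood–Paley piece of $g_k$ has $L_p$ norm at most $C2^{-l(m+1/p)}2^{-|k-l|}$. Since $(1/k)\in\ell_r$ for every $r>1$, it follows that $f\in B^{m+1/p}_{p,r}$ for every $r>1$.

Choose $n$ with $2^{-n-1}<h/2\le2^{-n}$. On $\Sigma_h$ we have $g_k=\Gamma$ for $k\le n$. The terms with $k>n$ have total $L_p$ norm at most $Ch^{m+1/p}$. By (16),
$$\operatorname{dist}_{L_p}(f,S(\Xi))\ge(c\log n-C)\,h^{m+1/p},$$
and $n\to\infty$ as $h\to0$. ∎

### Part (b)

Here $d=m=2$.

*Step 1: polygons.* Let $\Omega$ be a convex polygon. We find $\alpha<1$, $f\in C_c^\infty(\mathbb R^2)$ and $C\varepsilon$-dense sets $\Xi_\varepsilon\subset\Omega$ such that, for small $\varepsilon$,
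$$\operatorname{dist}_{L_\infty(\Omega)}(f,S(\Xi_\varepsilon))\ge c\,\varepsilon^{1+\alpha}.\tag{17}$$

Put a vertex at $0$, with exterior sector $|\theta|<\beta$ in polar coordinates, where $\pi/2<\beta<\pi$. The function $\sin(2\alpha\beta)+\alpha\sin(2\beta)$ is positive at $\alpha=1/2$ and negative at $\alpha=1$. Let $\alpha\in(1/2,1)$ be a zero. This is exactly the determinant condition for some nonzero combination $\Theta$ of $\cos((1-\alpha)\theta)$ and $\cos((1+\alpha)\theta)$ to satisfy $\Theta(\pm\beta)=\Theta'(\pm\beta)=0$.

Let $U=r^{1-\alpha}\Theta(\theta)$ for $|\theta|<\beta$, and $U=0$ elsewhere. This is the classical dual singular function of a clamped corner. It is biharmonic in the sector and is not in $H^2$ near $0$.

Let $\zeta$ be a smooth cutoff, equal to $1$ near $0$ and supported in a disc in which $\Omega$ coincides with a sector. Let $g=\Delta^2(\zeta U)$ outside $\overline\Omega$, and $g=0$ on $\overline\Omega$. Then $g$ is bounded and compactly supported. In the Hilbert space $V_\Omega=\{v\in BL:v|_\Omega=0\}$, solve
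$$a(W_0,v)=\int gv\qquad(v\in V_\Omega).$$
Put $W=\zeta U-W_0$. This function is continuous, vanishes on $\overline\Omega$, and is biharmonic outside $\overline\Omega$. It is nonzero, since $U\notin H^2$ near $0$. It is therefore not analytic on $\mathbb R^2$, so $\Delta^2W\ne0$ as a distribution. Choose $f\in C_c^\infty(\mathbb R^2)$ with $\int W\Delta^2f=1$.

Let $\Omega^t$ denote the $t$-neighbourhood of $\Omega$. Take a smooth $\chi_\varepsilon$ with $\chi_\varepsilon=0$ on $\Omega^\varepsilon$, $\chi_\varepsilon=1$ outside $\Omega^{2\varepsilon}$, and $|\nabla^j\chi_\varepsilon|\le C\varepsilon^{-j}$. Put $\nu_\varepsilon=\Delta^2(\chi_\varepsilon W)$. It is supported in $\overline{\Omega^{2\varepsilon}}\setminus\Omega^\varepsilon$.

Since $\Theta$ has double zeros at $\pm\beta$,
$$\|\zeta U\|_{L_1(\Omega^{3\varepsilon})}\le C\int_0^\infty r^{2-\alpha}\min\{1,\varepsilon/r\}^3\,dr\le C\varepsilon^{3-\alpha}.$$
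The Cauchy–Schwarz and Poincaré inequalities give $\|W_0\|_{L_1(\Omega^{3\varepsilon})}\le C\varepsilon^{5/2}\le C\varepsilon^{3-\alpha}$. By interior estimates for biharmonic functions,
$$\|\nu_\varepsilon\|_1\le C\varepsilon^{-4}\|W\|_{L_1(\Omega^{3\varepsilon})}\le C\varepsilon^{-1-\alpha}.\tag{18}$$

Next we show that $\nu_\varepsilon$ annihilates every $u\in S(X)$ with $X\subset\overline\Omega$. Let $\eta\in C_c^\infty$ equal $1$ on a large disc containing $\Omega^{3\varepsilon}$ and $\operatorname{supp}\zeta$. Then
$$\int u\,\nu_\varepsilon=a(\eta u,\chi_\varepsilon W)=a(u,\chi_\varepsilon W)+a\big((1-\eta)u,W_0\big).$$
The first term on the right vanishes by (3). The second equals $\int g(1-\eta)u=0$.

Take an $\varepsilon$-dense set $X\subset\Omega$. By convexity, there is a dilation $T_\varepsilon$ of ratio $1-C\varepsilon$ about a fixed interior point that maps $\Omega^{3\varepsilon}$ into $\Omega$. The set $\Xi_\varepsilon=T_\varepsilon X$ is $C\varepsilon$-dense in $\Omega$. For $u\in S(\Xi_\varepsilon)$ we have $u\circ T_\varepsilon\in S(X)$, so
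$$\int\big((f-u)\circ T_\varepsilon\big)\,\nu_\varepsilon=\int\chi_\varepsilon W\,\Delta^2(f\circ T_\varepsilon)\longrightarrow1\qquad(\varepsilon\to0).$$
Together with (18), this proves (17).

*Step 2: Baire category.* The planar convex bodies with nonempty interior form a Baire space in the Hausdorff metric. By the Klee–Gruber theorem [K, G], those with $C^1$ boundary form a residual subset.

Let $h(\Xi,E)=\max_{x\in E}\operatorname{dist}(x,\Xi)$. Let $\mathcal O_n$ be the set of bodies $E$ for which some $f\in C_c^\infty(\mathbb R^2)$ and some finite unisolvent $\Xi\subset\operatorname{int}E$ satisfy
$$\operatorname{dist}_{L_\infty(E)}(f,S(\Xi))>n\,h(\Xi,E)^2\,\|f\|_{C^n(\mathbb R^2)}.$$
For fixed $f$ and $\Xi$, both sides are continuous in $E$. On the left this holds because best approximants lie in the compact set $\{u\in S(\Xi):\max_\Xi|u|\le2\|f\|_\infty\}$. Hence $\mathcal O_n$ is open. By (17) it contains every polygon, so it is dense.

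Therefore some body $E$ with $C^1$ boundary lies in every $\mathcal O_n$. Consider the continuous seminorms
$$f\mapsto h(\Xi,E)^{-2}\operatorname{dist}_{L_\infty(E)}(f,S(\Xi)),$$
indexed by $\Xi$, on the Fréchet space of smooth functions on $\mathbb R^2$ with all derivatives bounded. They are not equicontinuous. By the Banach–Steinhaus theorem, they are unbounded at some $f$. Since the distance never exceeds $\|f\|_\infty$, this happens along sets with $h(\Xi,E)\to0$. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959).

[AL] M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).

[AS] S. Armstrong, Z. Shen, Lipschitz estimates in almost-periodic homogenization, *Comm. Pure Appl. Math.* 69 (2016).

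[D1] J. Duchon, Splines minimizing rotation-invariant semi-norms in Sobolev spaces, in *Lecture Notes in Math.* 571, Springer, 1977.

[D2] J. Duchon, Sur l'erreur d'interpolation des fonctions de plusieurs variables par les $D^m$-splines, *RAIRO Anal. Numér.* 12 (1978).

[FJ] M. Frazier, B. Jawerth, Decomposition of Besov spaces, *Indiana Univ. Math. J.* 34 (1985).

[G] P. M. Gruber, Die meisten konvexen Körper sind glatt, aber nicht zu glatt, *Math. Ann.* 229 (1977).

[H] T. Hangelbroek, On a polyharmonic Dirichlet problem and boundary effects in surface spline approximation, arXiv:1708.09017.

[HNRW] T. Hangelbroek, F. J. Narcowich, C. Rieger, J. D. Ward, An inverse theorem for compact Lipschitz regions in $\mathbb R^d$ using localized kernel bases, arXiv:1508.02952.

[HNW] T. Hangelbroek, F. J. Narcowich, J. D. Ward, Kernel approximation on manifolds I: bounding the Lebesgue constant, arXiv:0909.0033.

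[J1] M. J. Johnson, A bound on the approximation order of surface splines, *Constr. Approx.* 14 (1998).

[J2] M. J. Johnson, The $L_2$-approximation order of surface spline interpolation, *Math. Comp.* 70 (2001), 719–737.

[J3] M. J. Johnson, The $L_p$-approximation order of surface spline interpolation for $1\le p\le2$, *Constr. Approx.* 20 (2004).

[K] V. Klee, Some new results on smoothness and rotundity in normed linear spaces, *Math. Ann.* 139 (1959).

[KP] C. Kenig, C. Prange, Uniform Lipschitz estimates in bumpy half-spaces, *Arch. Ration. Mech. Anal.* 216 (2015).

[LM] M. Löhndorf, J. M. Melenk, On thin plate spline interpolation, arXiv:1705.05178.

[M] O. V. Matveev, Spline interpolation of functions of several variables and bases in Sobolev spaces, *Trudy Mat. Inst. Steklov.* 198 (1992).
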